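# Endpoint geodesic restriction estimates from an energy identity and convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one short proof of all three endpoint estimates of Chen and Sogge for restrictions of eigenfunctions to geodesics. An integration by parts replaces the wave kernel. Convexity of the distance function replaces the analysis of mixed Hessians and the theory of oscillatory integral operators with folds. The proof also removes the constant curvature hypothesis in dimension three.

## 1. Introduction

Let $M$ be a closed Riemannian manifold of dimension $n$, and let
$$-\Delta e_\lambda=\lambda^2e_\lambda,\qquad \|e_\lambda\|_{L^2(M)}=1.$$

**Theorem.** *The following estimates hold uniformly over all such eigenfunctions and all geodesic segments $\gamma$ of length one.*

* **(a)** *If $n=3$, then $\|e_\lambda\|_{L^2(\gamma)}\le C(1+\lambda)^{1/2}$.*
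* **(b)** *If $n=2$ and the curvature is nonpositive, then $\|e_\lambda\|_{L^4(\gamma)}=o(\lambda^{1/4})$ as $\lambda\to\infty$.*
* **(c)** *If $n=3$ and the sectional curvature is nonpositive, then $\|e_\lambda\|_{L^2(\gamma)}=o(\lambda^{1/2})$ as $\lambda\to\infty$.*

These are the three theorems of Chen and Sogge [CS], except that they prove (c) only for *constant* curvature.

### Previous results

Burq, Gérard and Tzvetkov [BGT] and Hu [H] proved (a) with an extra factor $(\log\lambda)^{1/2}$, and the $L^4$ bound $O(\lambda^{1/4})$ on every surface. Wang and Zhang [WZ1, WZ2] extended (a) to other submanifolds of codimension two.

Sogge and Zelditch [SZ] proved the $L^2$ version of (b), and Blair and Sogge [BS] made it quantitative. In (b) itself, Xi and Zhang [XZ] gained a factor $(\log\log\lambda)^{-1/8}$, and $(\log\lambda)^{-1/4}$ on hyperbolic surfaces. Blair [Bl] obtained $(\log\lambda)^{-1/4}$ on all nonpositively curved surfaces.

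In (c), for constant negative curvature, Blair [Bl] gained $(\log\lambda)^{-1/2+\epsilon}$ and Zhang [Z] gained $(\log\lambda)^{-1/2}$. Variable curvature is left open in the closing remark of [CS], and in quantitative form in [BS] and [Z]. I know of no earlier solution.

The proofs of (b) and (c) in [CS, Bl, Z] use a parametrix for the wave kernel on the universal cover, and then bound a separate oscillatory integral operator for each deck transformation. This requires lower bounds on mixed second and third derivatives of the distance between two geodesics, together with estimates for operators with fold singularities. The iterated-logarithm bound in [XZ] takes a different route, through the microlocal estimate of [BS] and a weak-type argument.

### What is new

1. **No wave kernel.** Proposition 1 obtains the required inequality by pairing one explicit function with itself and with $e_\lambda$. It uses neither functional calculus nor a parametrix remainder estimate. It covers short and long times, and both dimensions. Part (a) follows from it by Plancherel's theorem.

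2. **No mixed Hessians or folds.** We never estimate the norms of the individual oscillatory operators. Their outgoing parts add up to an operator $A$, and we consider $A^2$ instead of $A^*A$. The phases in $A^2$ are *sums* of distance functions. They are therefore convex, and $A^2$ is small by van der Corput's lemma. Proposition 1 also says that the imaginary part of $A$ is almost nonnegative. These two facts force $A$ to be small.

3. **A stronger theorem.** This argument is the same in both dimensions, is automatically uniform in $\gamma$, and does not need constant curvature. It also gives a logarithmic gain in (c); see Section 6. I do not recover Blair's rate in (b).

Several ideas are borrowed. The weight $w$ below and the method of descent are Hadamard's. The use of the universal cover follows [Bé, SZ], and the separation of a tube around the geodesic follows [BS]. The Dirichlet kernel is used as in [CS]. Lemma 3 is a variant of Kato's inequality $\|Au\|^2\le2\|u\|\|A^2u\|$ for accretive operators [K]. The principle that a subcritical gain can yield a critical one appears in [So, XZ].

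## 2. Notation and textbook facts

We may assume that $M$ is connected. We also assume $\lambda\ge1$, since the remaining eigenfunctions span a finite-dimensional space. Let $T\ge1$ be a parameter. Constants $C$ depend only on $M$, and constants $C_T$ only on $M$ and $T$. Inner products are linear in the first variable. We identify integral operators with their kernels.

Let $X$ be the universal cover of $M$, with distance $d$ and deck group $\Gamma$. For $d(x,y)$ less than the injectivity radius of $X$, let $\Theta(x,y)$ be the volume density at $x$ in normal coordinates centered at $y$. Put $w=\Theta^{-1/2}$.

We use the following standard facts. See [Bes, Ch. 6] and [P] for the first two, and [St, Ch. VIII] for the last two.

**(F1)** The function $w$ is smooth and symmetric, and $w(x,x)=1$.

**(F2)** In nonpositive curvature, $X$ has infinite injectivity radius and $w\le1$. For a unit speed geodesic $\gamma$ in $X$ and a point $y\ne\gamma(t)$, Hessian comparison gives
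$$\frac{d^2}{dt^2}\,d(\gamma(t),y)\ \ge\ \frac{\sin^2\theta}{d(\gamma(t),y)},$$
where $\theta$ is the angle between $\dot\gamma(t)$ and the direction from $\gamma(t)$ to $y$.

**(F3)** (Van der Corput.) If $\varphi$ is real and $\varphi''\ge c>0$ on $[0,1]$, then
$$\Big|\int_0^1e^{i\lambda\varphi}\psi\,dt\Big|\le C(c\lambda)^{-1/2}\big(\|\psi\|_\infty+\|\psi'\|_\infty\big).$$

**(F4)** (Hardy–Littlewood.) Convolution with $|t|^{-1/2}$ is bounded from $L^{4/3}(\mathbb R)$ to $L^4(\mathbb R)$.

Suppose that $T$ is less than the injectivity radius of $X$. A function $F(r)$ vanishing for $r\ge T$ then defines a symmetric kernel on $M\times M$:
$$[F](x,y)=\sum_{\alpha\in\Gamma}w(x,\alpha y)\,F\big(d(x,\alpha y)\big).$$
For any kernel with $K(x,y)=K(y,x)$ we have
$$\operatorname{Im}\langle Kh,h\rangle=\langle(\operatorname{Im}K)h,h\rangle, \tag{1}$$
where $\operatorname{Im}K$ is the pointwise imaginary part.

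Finally, fix a real function $b_1\in C_c^\infty((0,1))$ with integral one, and set
$$b(\tau)=\frac1T\,b_1\Big(\frac\tau T\Big),\qquad a(r)=\frac2\pi\int_0^Te^{\tau/T}\,b(\tau)\,b(\tau+r)\,d\tau .$$
Then $a(r)=T^{-1}a_1(r/T)$ for a fixed smooth function $a_1$ that vanishes on $[1,\infty)$.

## 3. The energy inequality

**Proposition 1.** *Let $n=3$, and let $T$ be less than the injectivity radius of $X$. Put $k(r)=a(r)\sin(\lambda r)/r$. For every complex measure $\mu$ on $M$, with total variation $\|\mu\|$,*
$$\Big|\int\overline{e_\lambda}\,d\mu\Big|^2\le\lambda\iint[k](x,y)\,d\mu(y)\,d\bar\mu(x)+C_T\|\mu\|^2 .$$

*Proof.* The kernel $[k]$ is continuous. By mollification we may therefore assume that $d\mu=h\,dV$ with $h$ smooth. For $0\le\tau\le T$, define
$$F_\tau(r)=b(\tau+r)\,\frac{e^{i\lambda r}}{4\pi r},\qquad u_\tau=[F_\tau]h .$$
Writing $u_\tau(x)$ as an integral in normal coordinates about $x$ shows that it is smooth in $(\tau,x)$. Also $u_T=0$.

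Fix $y\in X$ and let $r=d(x,y)>0$. For a radial function $F$,
$$\Delta F=r^{-1}(rF)''+\Theta^{-1}(\partial_r\Theta)F'.$$
Since $2\partial_rw=-w\,\Theta^{-1}\partial_r\Theta$, the product rule gives
$$\Delta(wF)=w\,r^{-1}(rF)''+(\Delta w)F .$$
Take $F=F_\tau$. The singularity $b(\tau)/(4\pi r)$ contributes $-b(\tau)\delta_y$, so
$$(\Delta+\lambda^2-2i\lambda\partial_\tau)(wF_\tau)=-b(\tau)\delta_y+w\,\partial_\tau^2F_\tau+(\Delta w)F_\tau .$$
The last two terms are supported in $r\le T$ and bounded by $C_T/r$, which is locally square integrable in dimension three. Sum over $\Gamma$ and integrate against $h(y)$. By Minkowski's inequality,
$$2i\lambda\,\partial_\tau u_\tau=(\Delta+\lambda^2)u_\tau+b(\tau)h+R_\tau,\qquad\|R_\tau\|_2\le C_T\|h\|_1. \tag{2}$$

First pair (2) with $e_\lambda$ and integrate over $[0,T]$. The term containing $\Delta+\lambda^2$ vanishes, and $\int b=1$. Hence
$$|\langle h,e_\lambda\rangle|\le2\lambda\|u_0\|_2+C_T\|h\|_1. \tag{3}$$

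Next pair (2) with $u_\tau$ and take imaginary parts. The term containing $\Delta+\lambda^2$ is real, so
$$\begin{aligned}
-\lambda\,\partial_\tau\|u_\tau\|_2^2&=b(\tau)\operatorname{Im}\langle u_\tau,h\rangle-\operatorname{Im}\langle R_\tau,u_\tau\rangle\\
&\le b(\tau)\operatorname{Im}\langle u_\tau,h\rangle+\frac\lambda T\|u_\tau\|_2^2+\frac T\lambda\|R_\tau\|_2^2 .
\end{aligned}$$
Move $\frac\lambda T\|u_\tau\|_2^2$ to the left, multiply by $e^{\tau/T}$, and integrate over $[0,T]$. By (1) and the definition of $a$,
$$\lambda\|u_0\|_2^2\le\tfrac18\langle[k]h,h\rangle+C_T\lambda^{-1}\|h\|_1^2 .$$
By (3), $|\langle h,e_\lambda\rangle|^2\le8\lambda^2\|u_0\|_2^2+C_T\|h\|_1^2$. The proposition follows. ∎

## 4. Restriction to a geodesic, and proof of (a)

Rescale the metric so that $M$ has injectivity radius at least $10$. This is harmless, because an original unit segment is covered by boundedly many new ones. Then
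$$d(x,\alpha x)\ge20\qquad(x\in X,\ \alpha\ne1). \tag{4}$$
For (a) we take $T=1$. In nonpositive curvature, $T\ge1$ is arbitrary.

Let $p=2$ if $n=3$, and $p=4$ if $n=2$. Lift the segment to $X$ and extend it to a unit speed geodesic $\gamma:\mathbb R\to X$, so that the segment corresponds to $I=[0,1]$. Put
$$f(t)=\lambda^{-1/p}e_\lambda(\gamma(t)),\qquad r_\alpha(t,s)=d(\gamma(t),\alpha\gamma(s))\qquad(t,s\in I).$$
We must estimate $\|f\|_p$. From now on, unlabelled norms are taken on $I$, so that $\|h\|_1\le\|h\|_{p'}\le\|h\|_2$. Note that $r_1=|t-s|$, and that $r_\alpha\ge19$ for $\alpha\ne1$.

We claim that for all $h\in L^2(I)$,
$$|\langle h,f\rangle|^2\le\sum_{\alpha\in\Gamma}\langle(\operatorname{Im}K_\alpha)h,h\rangle+C_T\lambda^{-1/2}\|h\|_1^2, \tag{5}$$
where
$$K_\alpha(t,s)=w(\gamma(t),\alpha\gamma(s))\,q(r_\alpha)\,e^{i\lambda r_\alpha}.$$
Here $q$ is a function that vanishes for $r\ge T$ and satisfies
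$$|q(r)|\le CT^{-1}r^{-(n-1)/2}\quad(r>0),\qquad|q'(r)|\le C\quad(r\ge1). \tag{6}$$

Let $\mu$ be the image in $M$ of the measure $h(t)\,dt$. If $n=3$, the claim is Proposition 1 divided by $\lambda$, with $q(r)=a(r)/r$.

If $n=2$, apply Proposition 1 on the nonpositively curved manifold $M\times(\mathbb R/\mathbb Z)$, to the eigenfunction $e_\lambda(x)$ and the measure $\mu\otimes dz$. The flat factor does not change $w$. Summing over $\mathbb Z$ and integrating in the circle variables replaces $k(r)$ by $\int_{\mathbb R}k(\sqrt{r^2+z^2})\,dz$. Substitute $\sqrt{r^2+z^2}=r+\sigma$ and divide the inequality by $\lambda^{1/2}$. This gives (5) with
$$q(r)=2\int_0^\infty\lambda^{1/2}\sigma^{-1/2}e^{i\lambda\sigma}\,G(r,\sigma)\,d\sigma,\qquad G(r,\sigma)=\frac{a(r+\sigma)}{\sqrt{2r+\sigma}} .$$
The factor in front of $G$ has the bounded primitive $\int_0^{\lambda\sigma}v^{-1/2}e^{iv}\,dv$. One integration by parts therefore gives
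$$|q(r)|\le C\int_0^\infty|\partial_\sigma G|\,d\sigma\le C\big(\|a'\|_{L^1(\mathbb R)}+\|a\|_{L^\infty(\mathbb R)}\big)r^{-1/2}\le CT^{-1}r^{-1/2}.$$
In the same way, $|q'(r)|\le C\int_0^\infty|\partial_\sigma\partial_rG|\,d\sigma\le C$ for $r\ge1$. This proves the claim.

The identity term in (5) satisfies
$$|\langle(\operatorname{Im}K_1)h,h\rangle|\le CT^{-1}\|h\|_{p'}^2. \tag{7}$$
For $n=2$ this follows from (6) and (F4). For $n=3$, (F1) gives
$$\operatorname{Im}K_1(t,s)=a(0)\,\frac{\sin\lambda(t-s)}{t-s}+O(T^{-1}),\qquad a(0)=O(T^{-1}).$$
The Fourier transform of $\sin(\lambda t)/t$ is $\pi\mathbf 1_{[-\lambda,\lambda]}$, so (7) follows from Plancherel's theorem.

**Proof of (a).** When $T=1$, only the identity term in (5) is nonzero. Taking $h=f$ and using (7) gives $\|f\|_2^4\le C\|f\|_2^2$. ∎

## 5. Proof of (b) and (c)

Assume now that the curvature is nonpositive.

### Terms near the geodesic

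Call $\alpha\ne1$ *near* if $\alpha\gamma(0)$ is within distance $2$ of some point $\gamma(t_\alpha)$, $t_\alpha\in\mathbb R$. Otherwise call it *far*.

By (4), the numbers $t_\alpha$, together with $0$, are $16$-separated. Also $r_\alpha\ge|t_\alpha|-4\ge|t_\alpha|/2$. Hence (6) and $w\le1$ give
$$\sum_{\alpha\text{ near}}|K_\alpha(t,s)|\le C\delta_T,\qquad\delta_T:=\frac1T\sum_{1\le j\le T}j^{-(n-1)/2}. \tag{8}$$
Note that $\delta_T\ge1/T$, and that $\delta_T\to0$ as $T\to\infty$.

Put $A=\sum_{\alpha\text{ far}}K_\alpha$. The kernel $\sum_{\alpha\ne1}K_\alpha$ is symmetric, so (1) applies to it. Thus (5), (7) and (8) give, for all $h\in L^2(I)$,
$$|\langle h,f\rangle|^2\le\varepsilon\|h\|_{p'}^2+\operatorname{Im}\langle Ah,h\rangle,\qquad\varepsilon:=C\delta_T+C_T\lambda^{-1/2}. \tag{9}$$

### The square of $A$ is small

Operator norms below are taken on $L^2(I)$.

**Lemma 2.** *We have $|A(t,s)|\le C_T$ and $\|A^2\|\le C_T\lambda^{-1/2}$.*

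*Proof.* If $\alpha\ne1$ and $K_\alpha\not\equiv0$, then $19\le r_\alpha\le T+2$ on $I^2$. By (4), there are at most $C_T$ such $\alpha$. By (6), their amplitudes $w\,q(r_\alpha)$ are bounded by $C_T$ in $C^1(I^2)$. This proves the first assertion.

For two such far elements $\alpha,\beta$, the kernel of $K_\alpha K_\beta$ at $(s,s')$ is
$$\int_0^1K_\alpha(s,t)K_\beta(t,s')\,dt=\int_0^1e^{i\lambda\varphi(t)}\psi(t)\,dt,$$
where $\|\psi\|_{C^1}\le C_T$ and
$$\varphi(t)=d\big(\gamma(t),\alpha^{-1}\gamma(s)\big)+d\big(\gamma(t),\beta\gamma(s')\big).$$
Both summands are convex by (F2). We show that the second is uniformly convex.

Since $\beta$ is far, the point $y=\beta\gamma(s')$ has distance at least $1$ from $\gamma(\mathbb R)$. Write $y=\exp_{\gamma(t)}v$, so that $|v|\le T+2$. Let $\theta$ be the angle between $v$ and $\dot\gamma(t)$. By compactness of $M$, the map $\exp_{\gamma(t)}$ is $C_T$-Lipschitz on the ball of radius $T+2$. It sends the orthogonal projection of $v$ onto $\mathbb R\dot\gamma(t)$ to a point of $\gamma(\mathbb R)$. Hence
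$$1\le C_T|v|\sin\theta .$$
By (F2), $\varphi''\ge1/C_T$ on $I$. By (F3), the kernel of $K_\alpha K_\beta$ is bounded by $C_T\lambda^{-1/2}$. Now sum over $\alpha$ and $\beta$. ∎

### Positivity makes $A$ small

**Lemma 3.** *Let $A$ be a bounded operator on a complex Hilbert space, and let $\varepsilon\ge0$. If $\operatorname{Im}\langle Ah,h\rangle\ge-\varepsilon\|h\|^2$ for all $h$, then*
$$\|A\|\le9\varepsilon+3\|A^2\|^{1/2}.$$

*Proof.* Let $\|g\|=1$ and $N=\|Ag\|>0$. Put $h=g+2iAg/N$, so that $\|h\|\le3$. Then
$$\operatorname{Im}\langle Ag,h\rangle=\operatorname{Im}\langle Ag,g\rangle-2N\le-N.$$
Since $Ah=Ag+2iA^2g/N$, we obtain
$$-9\varepsilon\le\operatorname{Im}\langle Ah,h\rangle\le-N+6\|A^2\|/N .$$
Thus $N^2\le9\varepsilon N+6\|A^2\|$, which implies the claim. ∎

**Proof of (c).** This argument applies to both $n=2$ and $n=3$. The left side of (9) is nonnegative and $\|h\|_{p'}\le\|h\|_2$, so $A$ satisfies the hypothesis of Lemma 3. Take $h=f$ in (9) and apply the two lemmas:
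$$\|f\|_2^2\le\varepsilon+\|A\|\le C\delta_T+C_T\lambda^{-1/4}. \tag{10}$$
Let $\lambda\to\infty$, and then $T\to\infty$. Since $f$ does not depend on $T$, this shows that
$$\|f\|_2\to0\quad\text{as }\lambda\to\infty,\text{ uniformly in }\gamma\text{ and }e_\lambda. \tag{11}$$
For $n=3$, this is (c). ∎

**Proof of (b).** Let $n=2$ and take $h=|f|^2f$ in (9). Then
$$\langle h,f\rangle=\|f\|_4^4,\qquad\|h\|_{4/3}=\|f\|_4^3,\qquad\|h\|_1\le\|f\|_2\|f\|_4^2 .$$
By Lemma 2, $|\langle Ah,h\rangle|\le C_T\|h\|_1^2$. We may assume $f\ne0$. Dividing (9) by $\|f\|_4^4$ gives $\|f\|_4^4\le\varepsilon\|f\|_4^2+C_T\|f\|_2^2$, and hence
$$\|f\|_4^4\le\varepsilon^2+2C_T\|f\|_2^2 .$$
For fixed $T$, the right side tends uniformly to $(C\delta_T)^2$ as $\lambda\to\infty$, by (11). Letting $T\to\infty$ proves (b). ∎

## 6. A by-product: a rate in variable curvature

The Theorem is now proved. Keeping track of $C_T$ also gives the logarithmic improvement asked for in [BS, Z].

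**Corollary.** *Let $n=3$, and let the sectional curvature be nonpositive. For large $\lambda$, uniformly over unit geodesic segments,*
$$\|e_\lambda\|_{L^2(\gamma)}\le C\lambda^{1/2}\Big(\frac{\log\log\lambda}{\log\lambda}\Big)^{1/2}.$$
*If the sectional curvature is strictly negative, the factor $\log\log\lambda$ can be omitted.*

*Proof.* The constant $C_T$ in (10) is bounded by a fixed polynomial in $T$ and the following quantities, all taken on balls of radius $T+2$ in $X$:

* the volume and the number of orbit points;
* the Lipschitz constant of the exponential map;
* the suprema of $|\nabla w|$ and $|\Delta w|$.

Each is at most $Ce^{CT}$. For the first two items this follows from volume comparison and Rauch comparison, because the curvature is bounded below. For the third it is Bérard's estimate [Bé, Appendix]: on the universal cover of a closed nonpositively curved manifold, the derivatives of $\Theta^{-1/2}(x,y)$ of any fixed order grow at most exponentially in $d(x,y)$.

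Take $T=c\log\lambda$ with $c>0$ small. Then (10) gives
$$\|f\|_2^2\le C\delta_T+C\lambda^{-1/8},\qquad\delta_T\le\frac{1+\log T}{T}.$$
This is the first assertion.

If the curvature is at most $-\kappa^2<0$, comparison gives $w(x,y)\le\kappa r/\sinh(\kappa r)$, where $r=d(x,y)$. The sum over near elements in (8) is then $O(1/T)$. We may therefore replace $\delta_T$ by $1/T$ throughout. ∎
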